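\documentclass[prx,onecolumn,nofootinbib,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{H_{\mathcal S}}
\newcommand{\Hb}{H^{(0)}_{\mathcal S}}
\newcommand{\Hct}{H_{\rm ct}}
\newcommand{\Hmf}{H_{\rm mf}}
\newcommand{\Hd}{H_{\rm dr}}
\newcommand{\HH}{\mathbb H}
\newcommand{\tmix}{t_{\rm mix}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{Non-Perturbative Renormalization of Open Quantum Systems:\\ the Self-Consistency Condition at Large Cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Winczewski and Alicki proposed to renormalize the Hamiltonian of an open system so that one operator both generates the oscillations and fixes the dissipation rates. Their procedure is formal and of second order. It matters most when the Lamb-Stark shift is comparable to the level spacing, where the known error bounds do not control the relaxation. We carry out the renormalization non-perturbatively, for a finite system with arbitrary, possibly non-commuting, couplings to a Gaussian reservoir. For an Ohmic heat bath with coupling $\lambda$ and large cut-off $\omega_c$, we prove that the renormalized Davies-GKSL and cumulant equations of a relaxing system have error $O(\lambda^2\ln\omega_c)$, uniformly in time. This extends the admissible cut-offs from $\omega_c\ll\lambda^{-2}$ to $\ln\omega_c\ll\lambda^{-2}$, and no dynamical semigroup has an error of smaller order. We also show that the physical Hamiltonian follows from the exact mean-force Hamiltonian by one explicit logarithmic correction. Finally, we prove that the second-order counterterm and the uncorrected mean-force Hamiltonian can each produce the largest possible error.
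\end{abstract}

\maketitle

\section{Introduction}

A small quantum system $\mathcal S$ coupled with strength $\lambda$ to a reservoir $\mathcal R$ is damped, and its energy levels move. Both effects are of order $\lambda^2$, but their sizes can be very different. The damping samples the reservoir at the Bohr frequencies of $\mathcal S$, while the shift collects all modes up to the cut-off $\omega_c$. For an Ohmic reservoir, in units of the level spacing, the rates are of order $\lambda^2$ and the shift is of order $\lambda^2\omega_c$.

The Davies-GKSL equation \cite{Davies} evaluates the rates at the unshifted frequencies. Winczewski and Alicki \cite{WA} argued that this is thermodynamically inconsistent. Their \emph{self-consistency condition} asks for a Hamiltonian $\HS$ in whose interaction picture only dissipation remains. They imposed it at second order on the cumulant equation \cite{Alicki,Rivas}, without an error estimate. They also found that the resulting counterterm differs from the correction to the mean-force Hamiltonian, and left open which Hamiltonian should be used.

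If $\lambda\to0$ at fixed $\omega_c$, renormalizing the dissipator changes the solution only by $O(\lambda^2)$, which is the error of the equation itself. The procedure affects the leading order when $\lambda^2\omega_c\gtrsim1$. This leads to our question.

\medskip
\noindent{\it Does the exact dynamics obey a self-consistent equation when the Lamb-Stark shift is large, and if so, with which Hamiltonian?}
\medskip

To our knowledge, later work does not cover this regime. Mean-force corrections to master equations were studied in Refs.~\cite{Lobejko,Timofeev,Becker}, by expansions and numerically. Correa and Glatthard \cite{Correa} justified dropping the Lamb-Stark term together with the Caldeira--Leggett counterterm \cite{CL}, treating the reorganization energy as a small quantity. Merkli \cite{Merkli} proved a time-uniform $O(\lambda^2)$ bound for the Davies equation. Pei and Chen \cite{Pei} obtained such a bound for a non-secular equation built on the second-order mean-force Hamiltonian. In both results the reservoir is held fixed.

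The explicit bounds of Mozgunov and Lidar \cite{ML} and of Nathan and Rudner \cite{NR} use the rate $\Gamma_0\sim\lambda^2\int|\langle R(t)R\rangle|dt\sim\lambda^2\omega_c$. Agerskov and Nathan \cite{AN} extended them to every order $m$. Their bound on the residual of the equation contains the term $\Gamma_0^{m+1}\mu_m$, where $\mu_m$ is the normalized $m$-th moment of the correlation function. For an Ohmic bath this term is at least of order $\lambda^2(\lambda^2\omega_c)^m$. It is small compared with the relaxation rate only if $\lambda^2\omega_c\ll1$. The mathematical work on ultraviolet renormalization of spin-boson models \cite{HLV,ALLV} constructs Hamiltonians rather than master equations.

We answer the question affirmatively under the condition $\lambda^2\ln\omega_c\ll1$, and we show that the resulting error bound is optimal. The proof combines several known ideas. The separation of fast and slow modes is the adiabatic renormalization of the spin-boson literature \cite{Leggett}. The pull-through formula and its use for counting low-lying states are standard \cite{BFS}. Our variational definition of the counterterm is modeled on the Legendre transform of density functional theory \cite{Lieb}. Varying the correlation function inside the Wick expansion is the method of Refs.~\cite{Mascherpa,LiuLu}. The passage from the Bloch-Redfield to a GKSL equation by a transformation close to the identity follows Ref.~\cite{NR}.

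Section~\ref{sec:intuition} explains the mechanism, and Section~\ref{sec:setup} fixes the model. Section~\ref{sec:davies} states the main theorem and its optimality. Section~\ref{sec:mf} obtains the physical Hamiltonian from the equilibrium state. Section~\ref{sec:cumulant} treats the cumulant equation. Section~\ref{sec:discussion} compares the renormalization prescriptions, and Section~\ref{sec:conclusions} concludes. The longer proofs are in the Appendix.

\section{Intuition}\label{sec:intuition}

Divide the reservoir at a fixed frequency $M$ above the physical Bohr frequencies. The system does not have enough energy to emit a quantum with $\omega>M$, so these fast modes only dress it. If $\gamma(\omega)$ is the power spectrum, the dressing cloud has
\begin{equation}
\text{energy}\sim\lambda^2\int_M^\infty\frac{\gamma(\omega)}{\omega}\,d\omega,\qquad
\text{number of quanta}\sim\lambda^2\int_M^\infty\frac{\gamma(\omega)}{\omega^2}\,d\omega .
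\end{equation}
For an Ohmic bath these are $\lambda^2\omega_c$ and $\lambda^2\ln\omega_c$. The cloud can thus carry a large energy while being almost empty.

We therefore never expand the energy. We use the exact low-lying eigenstates of the system together with the fast modes, and we expand only in the number of quanta. The slow modes then act on the dressed system as an ordinary weakly coupled reservoir, whose Lamb-Stark shift is small.

\section{The setup}\label{sec:setup}

The system has Hilbert space $\mathbb C^d$, and
\begin{equation}
H_{\mathcal S+\mathcal R}=\Hb+H_{\mathcal R}+\lambda\sum_{i=1}^nS_i\otimes R_i,\qquad S_i=S_i^\dagger,\quad\|S_i\|\le1,\quad0<\lambda\le\tfrac12 .
\end{equation}
The $R_i$ are linear in a free Bose field, whose state $\rho_{\mathcal R}$ is centered, stationary and Gaussian. We write
\begin{equation}
\Phi_{ij}(t)=\langle R_i(t)R_j\rangle=\frac1{2\pi}\int\gamma_{ij}(\omega)e^{-i\omega t}d\omega ,
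\end{equation}
where the matrix $\gamma(\omega)$ is positive semidefinite. The exact reduced dynamics for the initial state $\rho\otimes\rho_{\mathcal R}$ is denoted by $\Lambda_t$.

We assume that $\gamma$ is continuous, and smooth on each closed half-line. For some $p>0$, $A>0$, $\omega_c\ge2$ and all integers $0\le k\le p+3$, we require
\begin{equation}\label{eq:ass}
\|\gamma^{(k)}(\omega)\|\le
\begin{cases}A(1+\omega)^{p-k}e^{-\omega/2\omega_c},&\omega>0,\\ A(1+|\omega|)^{-2},&\omega<0.\end{cases}
\end{equation}
With $\zeta=\|\gamma'(0^+)-\gamma'(0^-)\|$, our small parameter is
\begin{equation}\label{eq:eps}
\eps=\lambda^2\Big(1+\int_1^{\omega_c}\omega^{p-2}d\omega+\zeta\ln\frac1\lambda\Big).
\end{equation}
The main example is the Ohmic heat bath
\begin{equation}\label{eq:ohmic}
\gamma_{ij}(\omega)=\delta_{ij}\,\frac{\omega\,e^{-|\omega|/\omega_c}}{1-e^{-\beta\omega}} .
\end{equation}
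Here $p=1$ and $\zeta=2/(\beta\omega_c)$, so $\eps$ is of order $\lambda^2\ln\omega_c$ as soon as $\omega_c\ge\ln(1/\lambda)$.

For operators, $\|\cdot\|$ is the operator norm. For superoperators it is the norm induced by the trace norm, so that two channels are at distance at most $2$. Constants $C,c,\eps_0$ and the symbols $O(\cdot)$ may depend on $d,n,p,A$, and on the parameters $E,\delta,\beta$ where these occur. \emph{They never depend on $\lambda$, $\omega_c$ or $t$.}

\begin{remark}
Assumption \eqref{eq:ass} does not require equilibrium. It covers several reservoirs at different temperatures, an extension stated without proof in Ref.~\cite{WA}. It also covers the Ohmic bath at zero temperature, where $\eps$ is of order $\lambda^2\ln(\omega_c/\lambda)$. If $p<1$ and $\zeta=0$, then $\eps\le C\lambda^2$ for every cut-off, although the shift can grow as $\lambda^2\omega_c^p$.
\end{remark}

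\section{The renormalized Davies-GKSL equation}\label{sec:davies}

\subsection{The error bound}

For a Hermitian matrix $H$ with spectral projections $\Pi(e)$, put $S_i(\nu)=\sum_{e'-e=\nu}\Pi(e)S_i\Pi(e')$ and
\begin{align}
\cD_{ij}^{\nu'\nu}\rho&=S_j(\nu)\rho\,S_i(\nu')^\dagger-\tfrac12\{S_i(\nu')^\dagger S_j(\nu),\rho\},\\
\cL[H]&=-i[H,\cdot]+\lambda^2\cD[H],\qquad\cD[H]=\sum_{ij,\nu'\nu}\kappa_{ij}(\nu',\nu)\,\cD_{ij}^{\nu'\nu}.\label{eq:L}
\end{align}
There is no Lamb-Stark term. We allow two choices of $\kappa$, both of GKSL form.
\begin{itemize}
\item[(D)] The Davies choice $\kappa(\nu',\nu)=\delta_{\nu'\nu}\gamma(\nu)$. Whenever we use it, we assume that distinct Bohr frequencies of $H$ differ by at least $\delta>0$.
\item[(G)] The geometric mean $\kappa(\nu',\nu)=\gamma(\nu')^{1/2}\gamma(\nu)^{1/2}$ \cite{Kirsanskas,NR,Davidovic}. It needs no spectral condition.
\end{itemize}
Let $\eta(t)$ be the norm of $e^{t\cL[H]}$ restricted to traceless matrices, and let $\tmix=\inf\{t:\eta(t)\le1/2\}$, which may be infinite.

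\begin{theorem}\label{thm:main}
Fix $E>0$. There are $\eps_0,C>0$ such that for $\eps\le\eps_0$ there exist a Hermitian counterterm $\Hct$ and a continuous map $h\mapsto\HS(h)$, defined for Hermitian $h$ with $\|h\|\le E$, with the following properties.

(a) $\HS(h)$ is Hermitian and $\|\HS(h)-h\|\le C\eps$. Every Hermitian matrix of norm at most $E/2$ equals $\HS(h)$ for some $h$.

(b) For the bare Hamiltonian $\Hb=\Hct+h$ and all $t\ge0$,
\begin{equation}\label{eq:main}
\big\|\Lambda_t-e^{t\cL[\HS]}\big\|\le C\eps\,\big(1+\lambda^2\min\{t,\tmix\}\big).
\end{equation}
\end{theorem}

The counterterm is time-independent. It is defined in Appendix~\ref{app:dressed} as a maximizer of a concave function, without any expansion in $\lambda$. The proof of the theorem is completed in Appendix~\ref{app:dynamics}.

In case (D) the two parts of $\cL$ commute, so $\lambda^2\tmix$ is the mixing time of $\cD[\HS]$. It involves the reservoir only through the rates at the physical Bohr frequencies. It stays bounded as $\lambda\to0$ and $\omega_c\to\infty$ whenever this dissipator converges to a relaxing one. For the Ohmic bath, \eqref{eq:main} then reads
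\begin{equation}
\sup_{t\ge0}\big\|\Lambda_t-e^{t\cL[\HS]}\big\|\le C\lambda^2\ln\omega_c .
\end{equation}
The same $\HS$ generates the oscillations, fixes the rates, and defines the stationary Gibbs state of $\cL[\HS]$. The shift $\lambda^2\omega_c$ may be as large as $e^{c/\lambda^2}$.

\subsection{Optimality}

\begin{proposition}\label{prop:lower}
Take the bath \eqref{eq:ohmic}, and suppose that some $S_i$ is not a multiple of the identity. There are $c,\eps_1,\omega_1>0$, depending also on the $S_i$, with the following property. If $\eps\le\eps_1$, $\omega_c\ge\omega_1$ and $\Hb=\Hct+h$ with $\|h\|\le E$, then every semigroup of channels $\Theta_t$ satisfies
\begin{equation}
\sup_{t\ge0}\|\Lambda_t-\Theta_t\|\ge c\,\lambda^2\ln\omega_c .
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{app:lower}. In particular, if $\lambda\to0$ while $\lambda^2\ln\omega_c$ is held at a small positive value, no semigroup becomes exact.

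\section{The physical Hamiltonian from the KMS state}\label{sec:mf}

In this Section the reservoir is thermal, $\gamma_{ij}(-\omega)=e^{-\beta\omega}\gamma_{ji}(\omega)$ with $0<\beta<\infty$. The exact mean-force Hamiltonian is given by $e^{-\beta\Hmf}=\tr_{\mathcal R}e^{-\beta H_{\mathcal S+\mathcal R}}/\tr e^{-\beta H_{\mathcal R}}$. For a continuum of modes this means the convergent series \eqref{eq:imag}. Define
\begin{align}
Z(\nu)&=\frac1{2\pi}\,{\rm PV}\!\int\frac{e^{\beta(\nu-\omega)}-1}{(\nu-\omega)^2}\,\gamma(\omega)\,d\omega,\\
\Sigma[H]&=\frac1{2\beta}\sum_{ij,\nu'\nu}\big(Z_{ij}(\nu')+Z_{ij}(\nu)\big)S_i(\nu')^\dagger S_j(\nu).
\end{align}
The diagonal part of $\Sigma$ is the second-order difference between the dynamical and the static correction found in Refs.~\cite{WA,Lobejko}. For the bath \eqref{eq:ohmic} it diverges only logarithmically:
\begin{equation}\label{eq:Zohm}
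Z(\nu)=\frac{e^{\beta\nu}-1}{2\pi}\ln\omega_c+O(1).
\end{equation}
The next theorem shows that this formula for the difference remains valid when neither Hamiltonian is given by second-order perturbation theory.

\begin{theorem}\label{thm:mf}
Let $\eps\le\eps_0$.

(a) Every bare Hamiltonian with $\|\Hmf\|\le E/2$ has the form $\Hct+h$ with $\|h\|\le E$. Thus Theorem~\ref{thm:main} applies to it.

(b) For $\Hb=\Hct+h$ with $\|h\|\le E$, we have $\Hmf=\HS+O(\eps)$. Moreover, there is a unitary $U=1+O(\eps)$ such that
\begin{equation}\label{eq:Hhat}
\hat H:=\Hmf+\lambda^2\Sigma[\Hmf]=U\HS U^\dagger+O(\eps^2).
\end{equation}

(c) The bound \eqref{eq:main} holds for $\cL[\hat H]$, with $\eps$ replaced by $\eps^2/\lambda^2$.
\end{theorem}

The proof is in Appendix~\ref{app:mf}. Part (a) shows that the tuning of $\Hb$ in Theorem~\ref{thm:main} amounts to a physical assumption, namely that the mean-force Hamiltonian is bounded. Part (c) gives an equation built from equilibrium data and $\gamma$ alone. For the Ohmic bath its error is $O(\lambda^2\ln^2\omega_c)$. All power divergences, to all orders in $\lambda$, are contained in $\Hmf$.

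\section{The cumulant equation}\label{sec:cumulant}

The renormalized cumulant equation of Ref.~\cite{WA} is the family of channels $e^{-it[\HS,\cdot]}e^{\mathcal K(t)}$, where
\begin{equation}
\mathcal K(t)=\lambda^2\sum_{ij,\nu'\nu}\int_0^t\!ds\int_0^t\!ds'\,e^{i(\nu's-\nu s')}\,\Phi_{ij}(s-s')\,\cD_{ij}^{\nu'\nu}
\end{equation}
is of GKSL form and uses the Bohr frequencies of $\HS$.

\begin{theorem}\label{thm:cum}
Let $\HS$ be the Hamiltonian of Theorem~\ref{thm:main}, and assume the spectral condition in (D). Then \eqref{eq:main} also holds with $e^{t\cL[\HS]}$ replaced by $e^{-it[\HS,\cdot]}e^{\mathcal K(t)}$. Here $\tmix$ is that of the Davies generator.
\end{theorem}

The proof is in Appendix~\ref{app:cum}. The form of the equation proposed in Ref.~\cite{WA} is therefore correct at large cut-off, provided that the non-perturbative $\HS$ is inserted.

\section{Discussion - comparison of prescriptions}\label{sec:discussion}

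Ref.~\cite{WA} relates the bare and the physical Hamiltonian by $\Hb=H-\lambda^2H_{\mathcal C}^{(2)}[H]$ at long times, where $H_{\mathcal C}^{(2)}[H]$ is the Bloch-Redfield Lamb-Stark term. For the bath \eqref{eq:ohmic} this relation has the form
\begin{equation}\label{eq:second}
\Hb=H+\frac{\lambda^2\omega_c}{2\pi}\sum_iS_i^2+O(\eps),
\end{equation}
and so does the Caldeira--Leggett prescription \cite{CL,Correa}. Appendix~\ref{app:fourth} verifies \eqref{eq:second} and computes the first term that it misses.

\begin{proposition}\label{prop:fourth}
For the bath \eqref{eq:ohmic} and $\eps\le\eps_0$, with $\mathcal C=\sum_{ij}[S_i,S_j]^\dagger[S_i,S_j]$,
\begin{equation}
\Hct=\frac{\lambda^2\omega_c}{2\pi}\sum_iS_i^2-\frac{\lambda^4\omega_c}{8\pi^2}\,\mathcal C+O\big(\lambda^2+\lambda^{5/2}\eps\,\omega_c\big).
\end{equation}
\end{proposition}

For non-commuting couplings, the fourth-order term exceeds the linewidth $\lambda^2$ once $\lambda^2\omega_c\gg1$. This is the regime in which renormalization is needed.

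\begin{corollary}\label{cor:fail}
Take the bath \eqref{eq:ohmic} with $\omega_c=\lambda^{-q}$, and let $\lambda\to0$.

(a) Let $2<q<4$. Let $H$ be fixed, with simple spectrum, and suppose that the diagonal of $\mathcal C$ in its eigenbasis is not constant. If $\Hb$ satisfies \eqref{eq:second}, then $\sup_t\|\Lambda_t-e^{t\cL[H]}\|\to2$.

(b) Let $q>0$, $d=2$, $n=1$, $S_1=\sigma_x$ and $\HS=\nu\sigma_z/2$ with $\nu>0$. Then $\sup_t\|\Lambda_t-e^{t\cL[\Hmf]}\|\to2$.
\end{corollary}

\begin{proof}
Suppose that $\HS$ and $H'$ converge to the same matrix with simple spectrum. Suppose also that their Bohr frequencies for some pair of levels $a,b$ differ by $x$, with $|x|/\lambda^2\to\infty$. At $t=\pi/|x|$ we have $\lambda^2t\to0$, so both dissipators are negligible. Up to $o(1)$, the maps $e^{t\cL[\HS]}$ and $e^{t\cL[H']}$ then multiply $|a\rangle\langle b|$ by phases of opposite sign. By Theorem~\ref{thm:main} with choice (G), $\|\Lambda_t-e^{t\cL[H']}\|\to2$.

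In case (a), $\eps=o(\lambda^{4-q})$. Proposition~\ref{prop:fourth} and Theorem~\ref{thm:main}(a) give $\HS=H+\lambda^{4-q}(\mathcal C+o(1))/8\pi^2$, so $x$ is of order $\lambda^{4-q}$. In case (b), \eqref{eq:Zohm} and \eqref{eq:Hhat} give $|x|=\lambda^2\sinh(\beta\nu)\ln\omega_c/(\pi\beta)+O(\lambda^2)$.
\end{proof}

An example for (a) is a spin $1$ with $S_1=I_x$, $S_2=I_y$ and $H=I_z+I_z^2/4$, for which $\mathcal C=2I_z^2$. In this example and in (b), the equation of Theorem~\ref{thm:main} has time-uniform error $O(\lambda^2\ln\frac1\lambda)$.

Part (b) bears on the choice left open in Ref.~\cite{WA}, where $\Hmf$ was suggested as a substitute for the measured Hamiltonian. It reproduces the stationary state, but its frequencies can be wrong by a number of linewidths of order $\ln\omega_c$. The correction $\lambda^2\Sigma$ removes this error.

\section{Conclusions}\label{sec:conclusions}

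The self-consistency condition can be met non-perturbatively, and the resulting equations approximate the exact dynamics at all times. Their accuracy is governed by the number of quanta in the dressing cloud rather than by its energy. For Ohmic baths this enlarges the range of cut-offs exponentially, and the order of the error is optimal among semigroups.

The results have limits. We have not tracked the dependence of the constants on $d$, and the physical level spacings must stay bounded as $\omega_c$ grows. At fixed cut-off we do not improve on the known order $\lambda^2$, and the higher-order non-GKSL equations of Ref.~\cite{AN} can be more accurate there. Finally, the explicit formula \eqref{eq:Hhat} is proved to be accurate for $\ln\omega_c\ll\lambda^{-1}$, a smaller range than that of Theorem~\ref{thm:main}.

\appendix

\section{Properties of the reservoir}\label{app:reservoir}

Throughout the Appendix $T=\lambda^{-2}$, and $\eps$ is sufficiently small. Note that $\lambda^2\le\eps$.

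\subsection{Fast and slow modes}

Put $M=8E+1$, and add $5/\beta$ to it if the reservoir is thermal. Fix a smooth function $0\le\chi\le1$ that vanishes on $(-\infty,1]$ and equals one on $[2,\infty)$. Define
\begin{equation}
\gamma^>(\omega)=\chi(\omega/M)\gamma(\omega),\qquad\gamma^<=\gamma-\gamma^> .
\end{equation}
Both are positive semidefinite. All Bohr frequencies below satisfy $|\nu|\le M/2$, so $\gamma^<(\nu)=\gamma(\nu)$. Let $\Phi^>,\Phi^<$ be the corresponding correlation functions. Put $\varphi=\sum_{ij}|\Phi_{ij}|$, and define $\varphi^<$ likewise. Then
\begin{equation}\label{eq:phi}
\varphi(t)\le C\min\{\omega_c,1/t\}^{p+1}\quad(0<t\le1),\qquad\varphi(t)\le C(\zeta t^{-2}+t^{-3})\quad(t\ge1).
\end{equation}
For $t\le1$, the bound $C\omega_c^{p+1}$ follows from the $L^1$ norm of $\gamma$. To obtain $Ct^{-p-1}$, bound $(1-\chi(t\omega))\gamma(\omega)$ in $L^1$, and integrate the rest by parts $\lfloor p\rfloor+3$ times. For $t\ge1$, integrate by parts equally often on each half-line. The boundary terms of order $t^{-1}$ cancel, and those of order $t^{-2}$ give $\zeta$.

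The second bound in \eqref{eq:phi} also holds for $\varphi^<$, and $\varphi^<\le C$ everywhere. Consequently,
\begin{equation}\label{eq:three}
\lambda^2\!\int\frac{\|\gamma^>(\omega)\|}{\omega^2}d\omega\le C\eps,\qquad
\int_0^\infty\!\varphi^<dt\le C,\qquad
\lambda^2\!\int_0^\infty\!\min\{t,T\}\,(\varphi+\varphi^<)\,dt\le C\eps .
\end{equation}
The last bound implies $\int_T^\infty\varphi^<dt\le C\eps$.

\subsection{The Wick expansion}

A reservoir with spectrum $\gamma$ can be represented by the vacuum $\Omega$ of the Fock space over $L^2(\mathbb R,\mathbb C^n)$, as in Ref.~\cite{AW}. In this representation $H_{\mathcal R}=\sum_k\int\omega\,a_k^\dagger a_k\,d\omega$ and $R_j=\sum_k\int(g_{kj}a_k^\dagger+{\rm h.c.})\,d\omega$, with $g=(\gamma/2\pi)^{1/2}$. Since $g\in L^2$, the Dyson series converges on finite-particle vectors.

Let a system with any self-adjoint Hamiltonian $H$ be coupled through bounded operators $A_i$. Wick's theorem gives its reduced dynamics in the interaction picture \cite{FV} as
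\begin{align}
&\mathbb T\exp\int_0^t\!ds\int_0^s\!ds'\,\mathcal W(s,s'),\label{eq:wick}\\
&\mathcal W(s,s')=-\lambda^2\sum_{ij}\big(A_i^L(s)-A_i^R(s)\big)\big(\Phi_{ij}(s-s')A_j^L(s')-\overline{\Phi_{ij}(s-s')}A_j^R(s')\big).\nonumber
\end{align}
Here $L$ and $R$ denote left and right multiplication, and $\mathbb T$ orders all factors by their times. The $m$-th term has norm at most $w(t)^m/m!$, where
\begin{equation}\label{eq:w}
w(t)=4\lambda^2\max_i\|A_i\|^2\int_0^t\!ds\int_0^s\!\varphi(u)\,du .
\end{equation}
This estimate also holds for non-Hermitian $A_i$. Since \eqref{eq:wick} involves the reservoir only through $\Phi$, we may replace $\mathcal R$ by two independent reservoirs with spectra $\gamma^>$ and $\gamma^<$.

\begin{lemma}\label{lem:semigroup}
For every bare Hamiltonian, all $t\ge0$ and all $0\le u\le T$, we have $\|\Lambda_{t+u}-\Lambda_u\Lambda_t\|\le C\eps$.
\end{lemma}

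\begin{proof}
Take three independent copies $R,R',R''$ of the reservoir. For $0\le\theta\le1$, couple the system to
\[
R^\theta(s)=\sqrt\theta\,R(s)+\sqrt{1-\theta}\,\big(1_{s<t}R'(s)+1_{s\ge t}R''(s)\big).
\]
This multiplies the correlations across the time $t$ by $\theta$ and leaves the others unchanged. The reduced map at time $t+u$ is $\Lambda_{t+u}$ for $\theta=1$, and $\Lambda_u\Lambda_t$ for $\theta=0$.

Let $\mathcal U_\theta$ be conjugation by the unitary propagator of $\Hb+\lambda\sum_iS_i\otimes R^\theta_i(s)$. Differentiating \eqref{eq:wick} in $\theta$ singles out one contraction across $t$, and the other contractions sum back to $\mathcal U_\theta$. Hence
\begin{multline}\label{eq:interp}
(\Lambda_{t+u}-\Lambda_u\Lambda_t)\rho=-\lambda^2\sum_{ij}\int_0^1\!d\theta\int_t^{t+u}\!\!ds\int_0^t\!ds'\;\tr_{\mathcal R}\Big[\mathcal U_\theta(t+u,s)\,(S_i^L-S_i^R)\,\mathcal U_\theta(s,s')\\
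\times\big(\Phi_{ij}(s-s')S_j^L-\overline{\Phi_{ij}(s-s')}S_j^R\big)\,\mathcal U_\theta(s',0)(\rho\otimes|\Omega\rangle\langle\Omega|)\Big].
\end{multline}
The norm of this map is at most $4\lambda^2\int_0^\infty\min\{r,u\}\varphi(r)\,dr\le C\eps$.
\end{proof}

\section{The dressed system and the counterterm}\label{app:dressed}

For a Hermitian matrix $K$, consider the system together with the fast modes only:
\begin{equation}
\HH(K)=K+\sum_k\int_M^\infty\Big(\omega\,a_k^\dagger a_k+\lambda G_ka_k^\dagger+\lambda G_k^\dagger a_k\Big)d\omega,\qquad G_k(\omega)=\sum_j\big[(\gamma^>(\omega)/2\pi)^{1/2}\big]_{kj}S_j .
\end{equation}
By the Kato--Rellich theorem, this operator is self-adjoint and bounded below on the domain of the free field energy. We use the following notation.
\begin{itemize}
\item $E_0(K)$ is the bottom of the spectrum of $\HH$.
\item $P$ is the spectral projection of $\HH$ on $[E_0,E_0+M/2]$, and $P^\perp=1-P$.
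\item $J\psi=\psi\otimes\Omega$, $Q=1-JJ^\dagger$, and $N$ is the number operator.
\end{itemize}

\begin{lemma}\label{lem:dressed}
For every $K$, we have $\|N^{1/2}P\|\le C\sqrt\eps$ and $\operatorname{rank}P\le d$.

If $\operatorname{rank}P=d$, put $Y=(J^\dagger PJ)^{1/2}$. Then $W=PJY^{-1}$ is an isometry onto the range of $P$, and for every matrix $X$,
\begin{equation}\label{eq:W}
J^\dagger W=Y=1+O(\eps),\qquad\|W-J\|+\|P^\perp J\|\le C\sqrt\eps,\qquad\|P^\perp XP\|\le C\sqrt\eps\,\|X\| .
\end{equation}
If $W'$ is such an isometry for the same or another $K$, then
\begin{equation}\label{eq:WXW}
W'^\dagger XW=X+O(\eps\|X\|).
\end{equation}
The constants do not depend on $K$.
\end{lemma}

\begin{proof}
We have $[a_k(\omega),\HH]=\omega a_k(\omega)+\lambda G_k(\omega)$. Differentiate $e^{-s(\HH+\omega)}a_k(\omega)e^{-(\tau-s)\HH}$ in $s$, after smearing in $\omega$. For $\Psi$ in the domain of $\HH$ and almost every $\omega$, this gives the pull-through formula
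\begin{equation}\label{eq:pull}
a_k(\omega)e^{-\tau\HH}\Psi=e^{-\tau(\HH+\omega)}a_k(\omega)\Psi-\lambda\int_0^\tau e^{-s(\HH+\omega)}G_k(\omega)e^{-(\tau-s)\HH}\Psi\,ds .
\end{equation}
Apply it to $e^{\tau\HH}\Psi$, where $\Psi=P\Psi$ is a unit vector. The first term on the right has $L^2(d\omega)$ norm at most $e^{-\tau M/2}\|N^{1/2}P\|$. The norm $\|N^{1/2}P\|$ is finite because $MN$ is bounded by the free field energy. Letting $\tau\to\infty$, we get
\begin{equation}\label{eq:pullP}
a_k(\omega)\Psi=-\lambda\int_0^\infty e^{-s(\HH+\omega)}G_k(\omega)e^{s\HH}\Psi\,ds .
\end{equation}
Hence $\|a_k(\omega)\Psi\|\le\lambda\|G_k(\omega)\|/(\omega-M/2)\le2\lambda\|G_k(\omega)\|/\omega$. By \eqref{eq:three}, $\langle\Psi,N\Psi\rangle\le C\eps$. In particular $\|QP\|\le C\sqrt\eps<1$. So $J^\dagger$ is injective on the range of $P$, and $\operatorname{rank}P\le d$.

If the rank is $d$, then $Y$ is invertible and $Y^2=W^\dagger JJ^\dagger W=1-W^\dagger QW=1+O(\eps)$. The remaining claims follow from the identities
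\begin{gather*}
W-J=J(Y-1)+QW,\qquad J^\dagger P^\perp J=1-Y^2,\\
P^\perp XW=P^\perp X(W-J)+P^\perp JX,\qquad W'^\dagger XW=Y'XY+W'^\dagger QXQW .\qedhere
\end{gather*}
\end{proof}

When $\operatorname{rank}P=d$, we call $\Hd=W^\dagger\HH W$ the dressed Hamiltonian.

The function $F(K)=E_0(K)-\tr K/d$ is continuous and concave, and it is unchanged when a constant is added to $K$. The trial vectors $J\psi$ show that $E_0(K)$ is at most the lowest eigenvalue of $K$. Thus $F(K)\to-\infty$ as $\|K\|\to\infty$ among traceless matrices, and $F$ attains its maximum. \emph{We define $\Hct$ as a maximizer of $F$, normalized by $E_0(\Hct)=0$.}

\begin{lemma}\label{lem:ct}
The kernel of $\HH(\Hct)$ has dimension $d$. For $K=\Hct+h$ with $\|h\|\le E$, the projection $P$ has rank $d$ and depends continuously on $h$. Moreover, $\|\Hd\|\le E$ and $\Hd=h+O(\eps)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dressed}, zero is an isolated eigenvalue of $\HH(\Hct)$ of multiplicity at most $d$. Suppose that the multiplicity is smaller. Choose a unit vector $\psi$ with $J\psi$ orthogonal to the kernel, and put $X=|\psi\rangle\langle\psi|$. Every unit vector $\Psi$ in the kernel satisfies $\langle\Psi,X\Psi\rangle=\langle Q\Psi,XQ\Psi\rangle\le C\eps$. First-order perturbation theory gives, as $x\downarrow0$,
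\[
F(\Hct-xX)\ge F(\Hct)+x\,(1/d-C\eps)+o(x).
\]
This contradicts maximality.

So $\HH(\Hct)$ has a $d$-fold eigenvalue zero, and the rest of its spectrum lies in $[M/2,\infty)$. By the min-max principle, $\HH(\Hct+h)$ has $d$ eigenvalues in $[-E,E]$, and the rest of its spectrum lies above $3E$. This gives the rank, the continuity and the bound on $\Hd$.

Let $W_0$ be the isometry at $h=0$. Since $\HH(\Hct)W_0=0$,
\begin{equation}\label{eq:hHd}
W_0^\dagger hW=W_0^\dagger\HH(\Hct+h)W=W_0^\dagger W\,\Hd .
\end{equation}
Now apply \eqref{eq:WXW} to both sides.
\end{proof}

\section{The derivation of the renormalized equations}\label{app:dynamics}

Let $\Hb=\Hct+h$ with $\|h\|\le E$, and let $\HH=\HH(\Hb)$.

\subsection{Elimination of the fast modes}

Let $\Lambda^<_t$ be the exact reduced dynamics of a $d$-level system with Hamiltonian $\Hd$, coupled through the $S_i$ to the slow reservoir alone.

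\begin{lemma}\label{lem:elim}
For $0\le t\le T$, we have $\|\Lambda_t-\Lambda_t^<\|\le C\eps$.
\end{lemma}

\begin{proof}
Regard the system and the fast modes as one system with Hamiltonian $\HH$. For an operator $B$ on its Hilbert space and $z\in\mathbb C$, put
\[
B(z)=PBP+P^\perp BP^\perp+z\,(PBP^\perp+P^\perp BP).
\]
Let $\mathcal V_t^z$ be the series \eqref{eq:wick}, returned to the Schr\"odinger picture, with Hamiltonian $\HH$, couplings $S_i(z)$ and correlation function $\Phi^<$. For matrices with $\|X\|\le1$ and $\|\rho\|_1\le1$, set $\sigma=J\rho J^\dagger$ and
\[
f(z)=\tr\big[X(z)\,\mathcal V_t^z\,\sigma(z)\big].
\]
Then $f$ is entire and $f(1)=\tr X\Lambda_t\rho$.

By \eqref{eq:W}, the norms $\|X(z)\|$, $\|S_i(z)\|$ and $\|\sigma(z)\|_1$ are bounded for $|z|\le\eps^{-1/2}$. By \eqref{eq:three} and \eqref{eq:w}, so is $f$, because $\lambda^2t\le1$. Conjugation by the unitary $2P-1$ preserves $\HH$ and turns $B(z)$ into $B(-z)$. Hence $f$ is even, and Cauchy's estimates give $|f(1)-f(0)|\le C\eps$.

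At $z=0$ the two blocks evolve separately. The $P^\perp$ block contributes at most $\|P^\perp\sigma P^\perp\|_1\le C\eps$. The $P$ block is a $d$-level system with Hamiltonian $\Hd$. Its observable $W^\dagger XW$, initial matrix $Y\rho Y$ and couplings $W^\dagger S_iW$ differ from $X$, $\rho$ and $S_i$ by $O(\eps)$. The series with couplings $S_i+z(W^\dagger S_iW-S_i)$ is bounded for $|z|\le1/\eps$. By Cauchy's estimates, replacing the couplings by $S_i$ also costs $O(\eps)$.
\end{proof}

\subsection{The slow modes}

Let $\tilde\Lambda_t$ be $\Lambda_t^<$ in the interaction picture, and let $t\le T$. By \eqref{eq:wick},
\[
\frac d{dt}\tilde\Lambda_t=\int_0^t\!ds\;\mathbb T\Big\{\mathcal W(t,s)\exp\int_0^t\!dr\int_0^r\!dr'\,\mathcal W(r,r')\Big\}.
\]
Compare the integrand with $\mathcal W(t,s)\tilde\Lambda_t$. The terms of the exponential whose times all precede $s$ are the same in both. The other terms have total norm at most $e^{w(t)}-e^{w(s)}\le C\lambda^2(t-s)$. The replacement therefore costs at most $C\lambda^4\int_0^Tu\varphi^<(u)\,du\le C\lambda^2\eps$. In the Schr\"odinger picture,
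\begin{align}
\frac d{dt}\Lambda_t^<&=\big(-i[\Hd,\cdot]+\lambda^2\mathcal B_t[\Hd]\big)\Lambda_t^<+O(\lambda^2\eps),\\
\mathcal B_t[H]\rho&=-\sum_{ij}\int_0^t\Big[S_i,\;\Phi^<_{ij}(u)S_j^{u}\rho-\overline{\Phi^<_{ij}(u)}\rho S_j^{u}\Big]du,\qquad S_j^{u}=e^{-iuH}S_je^{iuH}.
\end{align}
By \eqref{eq:three}, $\lambda^2\int_0^T\|\mathcal B_T-\mathcal B_t\|\,dt\le C\eps$, so we may use $\mathcal B_T$ in place of $\mathcal B_t$.

Put $\Gamma(\nu)=\int_0^Te^{i\nu u}\Phi^<(u)\,du$. Then $\mathcal B_T[H]=-i[\Delta[H],\cdot]+\cD_{BR}[H]$, where
\begin{equation}\label{eq:Delta}
\Delta[H]=\sum_{ij,\nu'\nu}\Big(\frac{\Gamma(\nu)-\Gamma(\nu')^\dagger}{2i}\Big)_{ij}S_i(\nu')^\dagger S_j(\nu)=\frac1{2i}\sum_{ij}\int_0^T\Phi^<_{ij}(u)S_iS_j^u\,du+{\rm h.c.},
\end{equation}
and $\cD_{BR}[H]$ has the form \eqref{eq:L} with coefficients $\kappa_{BR}(\nu',\nu)=\Gamma(\nu)+\Gamma(\nu')^\dagger$. We define the physical Hamiltonian by
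\begin{equation}
\HS=\Hd+\lambda^2\Delta[\Hd].
\end{equation}

Since $\|\Delta\|\le C$, Lemma~\ref{lem:ct} shows that $\HS(h)=h+O(\eps)$, continuously in $h$. For $\|H\|\le E/2$, the map $h\mapsto H+h-\HS(h)$ sends the ball $\|h\|\le E$ into itself. Brouwer's fixed point theorem proves Theorem~\ref{thm:main}(a).

The operator $S_j^u$ is Lipschitz in $H$ with constant $2u$. Therefore
\begin{equation}\label{eq:lip}
\lambda^2\|\cD_{BR}[H]-\cD_{BR}[H']\|\le C\eps\|H-H'\| .
\end{equation}
Since $\|\HS-\Hd\|\le C\lambda^2$, we arrive at a renormalized Bloch-Redfield equation,
\begin{equation}\label{eq:BR}
\frac d{dt}\Lambda_t^<=\big(-i[\HS,\cdot]+\lambda^2\cD_{BR}[\HS]\big)\Lambda_t^<+r_t,\qquad\int_0^T\|r_t\|\,dt\le C\eps .
\end{equation}

\subsection{The GKSL form}

From \eqref{eq:three},
\begin{equation}\label{eq:Gamma}
\Gamma(\nu)+\Gamma(\nu)^\dagger=\gamma(\nu)+O(\eps),\qquad\lambda^2\|\Gamma(\nu)-\Gamma(\nu')\|\le C\eps|\nu-\nu'| .
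\end{equation}
Both choices of $\kappa$ satisfy $\|\kappa(\nu',\nu)-\gamma(\nu)\|\le C|\nu-\nu'|$. For (D) this follows from the gap $\delta$. For (G), take matrix elements between eigenvectors of $\gamma(\nu')^{1/2}$ and $\gamma(\nu)^{1/2}$, with eigenvalues $x',x\ge0$. Since $|(x'-x)x|\le|x'^2-x^2|$, the Hilbert--Schmidt norm of $\kappa(\nu',\nu)-\gamma(\nu)$ is at most that of $\gamma(\nu')-\gamma(\nu)$. In both cases we conclude that
\[
\lambda^2(\kappa_{BR}-\kappa)(\nu',\nu)=(\nu'-\nu)\,O(\eps)+O(\lambda^2\eps).
\]

With $\cL_0=-i[\HS,\cdot]$ we have $[\cL_0,\cD_{ij}^{\nu'\nu}]=-i(\nu'-\nu)\cD_{ij}^{\nu'\nu}$. Hence there is a superoperator $\mathcal F=O(\eps)$ with
\[
\lambda^2(\cD_{BR}-\cD)=[\cL_0,\mathcal F]+O(\lambda^2\eps).
\]
It follows that $(1+\mathcal F)(\cL_0+\lambda^2\cD_{BR})=\cL\,(1+\mathcal F)+O(\lambda^2\eps)$, where $\cL=\cL[\HS]$. Apply Duhamel's formula to $(1+\mathcal F)\Lambda_t^<$, using \eqref{eq:BR} and $\|e^{t\cL}\|=1$. Together with Lemma~\ref{lem:elim}, this gives
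\begin{equation}\label{eq:short}
\|\Lambda_t-e^{t\cL}\|\le C\eps\qquad(0\le t\le T).
\end{equation}

\subsection{Long times}

For $t\ge T$, Lemma~\ref{lem:semigroup} and \eqref{eq:short} give $\Lambda_t=e^{T\cL}\Lambda_{t-T}+O(\eps)$. The error is a difference of trace-preserving maps, so its outputs are traceless. Iterate this relation, and use \eqref{eq:short} on the last interval. Since $\eta$ is non-increasing,
\[
\|\Lambda_t-e^{t\cL}\|\le C\eps\sum_{0\le k\le t/T}\eta(kT)\le C\eps\Big(1+\lambda^2\int_0^t\eta(u)\,du\Big).
\]
The function $\eta$ is submultiplicative, so $\eta(u)\le2^{-\lfloor u/\tmix\rfloor}$ and
\begin{equation}\label{eq:eta}
\int_0^t\eta(u)\,du\le\min\{t,2\tmix\}.
\end{equation}
This proves Theorem~\ref{thm:main}(b).\qed

\subsection{The cumulant equation}\label{app:cum}

Split $\Phi=\Phi^>+\Phi^<$ in the coefficients of $\mathcal K(t)$. For $\omega\ge M$ we have $|\int_0^te^{i(\nu-\omega)s}ds|\le4/\omega$, so the fast part of $\mathcal K(t)$ is $O(\eps)$. In the slow part with $\nu\ne\nu'$, integrate first at fixed $s-s'$. This gives $O(\lambda^2/\delta)$. For $\nu=\nu'$ the slow coefficient equals
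\[
\lambda^2t\,\gamma(\nu)-\lambda^2\int_{\mathbb R}\min\{|u|,t\}\,e^{i\nu u}\Phi^<(u)\,du .
\]
Since $\min\{u,t\}\le(1+\lambda^2t)\min\{u,T\}$, the Davies dissipator satisfies $\|\mathcal K(t)-\lambda^2t\cD\|\le C\eps(1+\lambda^2t)$. Now
\[
e^{\mathcal K(t)}-e^{\lambda^2t\cD}=\int_0^1e^{x\lambda^2t\cD}\big(\mathcal K(t)-\lambda^2t\cD\big)e^{(1-x)\mathcal K(t)}dx .
\]
The right factor is a channel, and the middle factor has traceless outputs. By \eqref{eq:eta}, the norm is at most $C\eps(1+\lambda^2t)\min\{1,2\tmix/t\}$. Together with Theorem~\ref{thm:main}, this proves Theorem~\ref{thm:cum}.\qed

\section{Renormalization via the mean-force Hamiltonian}\label{app:mf}

For a bare Hamiltonian $K$, Wick's theorem in imaginary time gives
\begin{equation}\label{eq:imag}
e^{-\beta\Hmf}=e^{-\beta K}\,\mathbb T\exp\Big(\lambda^2\sum_{ij}\int_0^\beta\!ds\int_0^s\!ds'\,\Phi_{ij}(-i(s-s'))\,\check S_i(s)\check S_j(s')\Big),\qquad\check S(s)=e^{sK}Se^{-sK}.
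\end{equation}
The series converges absolutely, because $\Phi(-i\tau)$ is bounded on $[0,\beta]$. The total weight of one slow contraction is
\begin{equation}\label{eq:slowline}
\lambda^2\int_0^\beta(\beta-\tau)\,\varphi^<(-i\tau)\,d\tau\le C\lambda^2\Big(1+\int_0^\infty\|\gamma(\omega)\|\min\{\beta^2,\omega^{-2}\}\,d\omega\Big)\le C\eps ,
\end{equation}
where we used the KMS relation for the negative frequencies.

Summing over all fast contractions first turns $K$ into $\HH=\HH(K)$. Since $\|e^{-\tau\HH}\|=e^{-\tau E_0}$, we obtain for every $K$
\begin{align}
e^{-\beta\Hmf}&=J^\dagger e^{-\beta\HH}J+J^\dagger I[\HH]J+O(\eps^2e^{-\beta E_0}),\qquad\|I[\HH]\|\le C\eps\,e^{-\beta E_0},\label{eq:mfexp}\\
I[H]&=\lambda^2\sum_{ij}\int_0^\beta\!ds\int_0^s\!ds'\,\Phi^<_{ij}(-i(s-s'))\,e^{-(\beta-s)H}S_ie^{-(s-s')H}S_je^{-s'H}.
\end{align}

\subsection{Proof of Theorem \ref{thm:mf}(a)}

By Lemma~\ref{lem:dressed}, a normalized ground state $\Psi$ has $\|J^\dagger\Psi\|^2\ge1-C\eps$. Therefore \eqref{eq:mfexp} gives $\|e^{-\beta\Hmf}\|=(1+O(\eps))e^{-\beta E_0}$. If $\|\Hmf\|\le E/2$, it follows that $|E_0|\le C$ and $e^{-\beta E_0}\le2e^{\beta E/2}$.

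Suppose that $\operatorname{rank}P<d$. Then $PJ\psi=0$ for some unit vector $\psi$, and
\[
e^{-\beta E/2}\le\langle\psi,e^{-\beta\Hmf}\psi\rangle\le2e^{\beta E/2}\big(e^{-\beta M/2}+C\eps\big).
\]
This contradicts our choice of $M$. So the rank is $d$ and $\|\Hd\|\le C$. By \eqref{eq:W} and \eqref{eq:mfexp}, $e^{-\beta\Hmf}=e^{-\beta\Hd}+O(\eps)$, and hence
\begin{equation}\label{eq:mfdr}
\Hmf=\Hd+O(\eps).
\end{equation}
The identity \eqref{eq:hHd} holds for $h=K-\Hct$ and gives $h+O(\eps\|h\|)=\Hd+O(\eps)$. Thus $\|h\|\le E/2+C\eps\le E$.\qed

\subsection{Proof of Theorem \ref{thm:mf}(b)}

For $\|h\|\le E$, Lemma~\ref{lem:ct} and \eqref{eq:mfexp} again give \eqref{eq:mfdr}. We now evaluate \eqref{eq:mfexp} up to $O(\eps^2)$.

\emph{The slow term.} Insert $1=P+P^\perp$ next to each of the three exponentials in $J^\dagger I[\HH]J$. A term containing $P^\perp$ contains at least two factors among $J^\dagger P^\perp$, $P^\perp J$, $PS_iP^\perp$ and $P^\perp S_iP$. Each of them is $O(\sqrt\eps)$. By \eqref{eq:WXW} and \eqref{eq:slowline},
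\[
J^\dagger I[\HH]J=I[\Hd]+O(\eps^2).
\]

\emph{The fast term.} Put $\Psi_\tau=e^{-\tau\HH}J$. We have $e^{-\beta\Hd}Y=W^\dagger\Psi_\beta=YJ^\dagger\Psi_\beta+W^\dagger Q\Psi_\beta$, and the last term is $O(\eps)$. Therefore
\begin{equation}\label{eq:fast}
J^\dagger e^{-\beta\HH}J=e^{-\beta\Hd}+[e^{-\beta\Hd},Y]-W^\dagger Q\Psi_\beta+O(\eps^2).
\end{equation}
By \eqref{eq:pullP} and \eqref{eq:pull},
\[
a_k(\omega)W=-\lambda\int_0^\infty\!e^{-s(\HH+\omega)}G_kWe^{s\Hd}ds,\qquad
a_k(\omega)\Psi_\beta=-\lambda\int_0^\beta\!e^{-s(\HH+\omega)}G_k\Psi_{\beta-s}\,ds .
\]
Let $B_k(\omega)$ and $B_k^\beta(\omega)$ be the matrices obtained from the right-hand sides by replacing $\HH$ with $\Hd$, and $W,J$ with $1$. Put $b_k(\omega)=\lambda\|G_k(\omega)\|/\omega$, so that $\sum_k\int b_k^2\,d\omega\le C\eps$. Inserting $P+P^\perp$ as before, we find
\[
J^\dagger a_k(\omega)W=B_k+O(\eps b_k),\qquad Qa_k(\omega)W=O(\sqrt\eps\,b_k),\qquad B_k=O(b_k).
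\]
The same relations hold for $\Psi_\beta$ and $B_k^\beta$.

The first relation determines the one-quantum components of $W$ and $\Psi_\beta$ up to $O(\eps^{3/2})$. The second shows that their components with two or more quanta are $O(\eps)$, because $\|1_{N\ge2}\Psi\|^2\le\sum_k\int\|Qa_k(\omega)\Psi\|^2d\omega$. Hence
\[
W^\dagger Q\Psi_\beta=\sum_k\int B_k^\dagger B_k^\beta\,d\omega+O(\eps^2).
\]

\emph{Comparison.} Work in an eigenbasis of $\Hd$, with eigenvalues $e_a$, and write $\nu'=e_a-e_c$ and $\nu=e_b-e_c$. Performing the $s$-integrals in $B_k$ and $B_k^\beta$, we obtain
\begin{equation}\label{eq:elements}
\big(e^{-\beta\Hmf}-e^{-\beta\Hd}-[e^{-\beta\Hd},Y]\big)_{ab}=e^{-\beta e_b}\sum_{ij,c}f_{ij}(\nu',\nu)(S_i)_{ac}(S_j)_{cb}+O(\eps^2),
\end{equation}
where
\[
f(\nu',\nu)=\frac{\lambda^2}{2\pi}\int\frac{e^{\beta(\nu-\omega)}-1}{(\omega-\nu')(\omega-\nu)}\gamma^>(\omega)\,d\omega+\lambda^2\int_0^\beta\!ds\int_0^s\!ds'\,\Phi^<(-i(s-s'))\,e^{(\beta-s)(\nu-\nu')+(s-s')\nu}.
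\]
By \eqref{eq:three} and \eqref{eq:slowline}, $f$ and its first derivatives are $O(\eps)$ for $|\nu|,|\nu'|\le M/2$. Using $\int_0^\beta(\beta-\tau)e^{\tau x}d\tau=(e^{\beta x}-1-\beta x)/x^2$, we get
\begin{equation}\label{eq:fdiag}
f(\nu,\nu)=\lambda^2Z(\nu)-\frac{\beta\lambda^2}{2\pi}\,{\rm PV}\!\int\frac{\gamma^<(\omega)}{\nu-\omega}d\omega=\lambda^2Z(\nu)-\beta\lambda^2\,\frac{\Gamma(\nu)-\Gamma(\nu)^\dagger}{2i}+O(\lambda^2\eps).
\end{equation}
Together with \eqref{eq:Gamma}, this also shows that
\begin{equation}\label{eq:Zlip}
\lambda^2\|Z(\nu)\|\le C\eps,\qquad\lambda^2\|Z(\nu)-Z(\nu')\|\le C\eps\,(|\nu-\nu'|+\eps).
\end{equation}

Write $\doteq$ for equality up to $O(\eps|e_a-e_b|+\eps^2)$. Since $Y=1+O(\eps)$, we have $[e^{-\beta\Hd},Y]_{ab}\doteq0$. By \eqref{eq:mfdr} and first-order expansion of the exponential,
\[
(e^{-\beta\Hmf}-e^{-\beta\Hd})_{ab}\doteq-\beta e^{-\beta e_b}(\Hmf-\Hd)_{ab}.
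\]
Since $\nu'-\nu=e_a-e_b$, we may set $\nu'=\nu$ in $f$ and in the coefficients of $\lambda^2\Delta$ and $\lambda^2\Sigma$. Then \eqref{eq:elements} and \eqref{eq:fdiag} give
\[
(\Hmf-\Hd)_{ab}\doteq\lambda^2\big(\Delta[\Hd]-\Sigma[\Hd]\big)_{ab}.
\]

Thus the Hermitian matrix $D=\Hmf+\lambda^2\Sigma[\Hd]-\HS$ has $D_{ab}\doteq0$. Put $X_{ab}=D_{ab}/(e_b-e_a)$ if $|e_a-e_b|>\eps$, and $X_{ab}=0$ otherwise. Then $X$ is anti-Hermitian, $X=O(\eps)$ and $[X,\Hd]=D+O(\eps^2)$. With $U=e^X$,
\[
U\HS U^\dagger=\Hmf+\lambda^2\Sigma[\Hd]+O(\eps^2).
\]

It remains to replace $\Hd$ by $\Hmf$ in $\Sigma$. We have $\Sigma[H]=\frac1{2\beta}\sum_{ij}S_i\,Z_{ij}(\mathcal A_H)S_j+{\rm h.c.}$, where $\mathcal A_H=-[H,\cdot]$ is self-adjoint for the Hilbert--Schmidt product. If $\mathcal A_Hu=\nu u$ and $\mathcal A_{H'}v=\nu'v$, then
\[
\big\langle u,(Z_{ij}(\mathcal A_H)-Z_{ij}(\mathcal A_{H'}))v\big\rangle=(Z_{ij}(\nu)-Z_{ij}(\nu'))\langle u,v\rangle,\qquad(\nu-\nu')\langle u,v\rangle=\langle u,(\mathcal A_H-\mathcal A_{H'})v\rangle .
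\]
So \eqref{eq:Zlip} implies $\lambda^2\|\Sigma[H]-\Sigma[H']\|\le C\eps(\|H-H'\|+\eps)$. With \eqref{eq:mfdr}, this proves \eqref{eq:Hhat}.\qed

\subsection{Proof of Theorem \ref{thm:mf}(c)}

The maps $\rho\mapsto U\Lambda_t^<(U^\dagger\rho U)U^\dagger$ differ from $\Lambda_t^<$ by $O(\eps)$. By \eqref{eq:Hhat} and \eqref{eq:lip}, they satisfy \eqref{eq:BR} with $\hat H$ in place of $\HS$ and an additional remainder $O(\eps^2)$. Its integral over $[0,T]$ is $O(\eps^2/\lambda^2)$. The two steps that follow \eqref{eq:BR} then apply without change.\qed

\section{The fourth-order counterterm}\label{app:fourth}

Take the bath \eqref{eq:ohmic}. Then $g=(\gamma^>/2\pi)^{1/2}$ is a scalar, $\|g\|_2\le C\omega_c$, and $g(\omega)^2/\omega=e^{-\omega/\omega_c}/2\pi+O(e^{-\beta\omega})$ for $\omega>0$. Hence
\begin{equation}
\alpha_2:=\int\frac{g^2}\omega\,d\omega=\frac{\omega_c}{2\pi}+O(1),\qquad
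\alpha_4:=\iint\frac{g(\omega)^2g(\omega')^2}{\omega(\omega+\omega')^2}\,d\omega\,d\omega'=\frac{\omega_c}{8\pi^2}+O(\ln\omega_c).
\end{equation}
For $\alpha_4$ we symmetrized the kernel, which turns it into $1/[2\omega\omega'(\omega+\omega')]$.

The term $H_{\mathcal C}^{(2)}[H]$ of Ref.~\cite{WA} is the first expression in \eqref{eq:Delta}, with $\Gamma(\nu)$ replaced by $\int_0^\infty e^{i\nu u}\Phi(u)\,du$. The slow part of this integral is $O(1)$. Its fast part is $i\int g^2(\nu-\omega)^{-1}d\omega=-i\alpha_2+O(\ln\omega_c)$. This verifies \eqref{eq:second}.

To prove Proposition~\ref{prop:fourth}, let $\HH=\HH(\Hct)$, so that $\HH\ge0$ and $\HH W=0$. Completing the square gives, as quadratic forms,
\[
\HH=\Hct-\lambda^2\alpha_2\sum_iS_i^2+\sum_i\int\omega\,c_i(\omega)^\dagger c_i(\omega)\,d\omega,\qquad c_i(\omega)=a_i(\omega)+\frac{\lambda g(\omega)}\omega S_i .
\]
By \eqref{eq:pullP}, $c_i(\omega)W=(\lambda g/\omega)V_i(\omega)$, where $V_i(\omega)=(\HH+\omega)^{-1}\HH S_iW$. Moreover, $\|V_i\|\le\|P^\perp S_iW\|\le C\sqrt\eps$. From $W^\dagger\HH W=0$ we get the exact identity
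\begin{equation}\label{eq:exact}
W^\dagger\Big(\Hct-\lambda^2\alpha_2\sum_iS_i^2\Big)W=-\lambda^2\sum_i\int\frac{g^2}\omega\,V_i^\dagger V_i\,d\omega .
\end{equation}
With \eqref{eq:WXW}, it shows in particular that $\|\Hct\|\le C\lambda^2\omega_c$.

Next, $\HH S_iW=[\Hct,S_i]W+\lambda\sum_j[S_j,S_i]R_j^>W$, where $R_j^>=a_j^\dagger(g)+a_j(g)$. By Lemma~\ref{lem:dressed},
\[
\|R_j^>(W-J)\|\le2\|g\|_2\,\|(N+1)^{1/2}(W-J)\|\le C\omega_c\sqrt\eps .
\]
Therefore
\begin{equation}\label{eq:source}
(\HH+\omega)V_i(\omega)=\lambda\sum_j[S_j,S_i]\,a_j^\dagger(g)J+O(\lambda\omega_c\sqrt\eps).
\end{equation}
Define the one-quantum operator
\[
V_i^0(\omega)=\lambda\sum_j[S_j,S_i]\int\frac{g(\omega')}{\omega+\omega'}\,a_j^\dagger(\omega')J\,d\omega' .
\]
Its norm is $O(\sqrt\eps)$. On one-quantum vectors, $\Hct$ and the interaction have norm $O(\lambda\omega_c)$. Thus $V_i^0$ also satisfies \eqref{eq:source}, and
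\[
\|V_i-V_i^0\|\le C\sqrt\eps\,\min\{1,\lambda\omega_c/\omega\}\le C\sqrt{\eps\lambda\omega_c/\omega}.
\]
Replacing $V_i$ by $V_i^0$ in \eqref{eq:exact} costs $O(\lambda^{5/2}\eps\omega_c)$, and the right-hand side becomes $-\lambda^4\alpha_4\,\mathcal C$. By \eqref{eq:WXW}, the inverse of the map $X\mapsto W^\dagger XW$ is the identity up to $O(\eps)$. This proves the proposition.\qed

\section{The lower bound}\label{app:lower}

We evaluate \eqref{eq:interp} with $u=t$ and $1/\omega_c\le t\le1/2$.

First, the propagator of the $\theta$-model over any subinterval of $[0,t]$ or of $[t,2t]$ moves a unit vector $\psi\otimes\Omega$ by at most $C(\sqrt\eps+t)$. Indeed, this distance is fixed by a vacuum expectation value that depends only on $\Phi$, so it can be computed with separate fast and slow reservoirs. For an interval of length $r$, we have $\|(e^{-ir\HH}-1)J\|\le2\|W-J\|+Er$. By Duhamel's formula and $\varphi^<(0)\le C$, the slow coupling adds at most $C\lambda r$.

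For $\rho=|\psi\rangle\langle\psi'|$, each term of \eqref{eq:interp} is the partial trace of a rank-one operator. Its two vectors are obtained from $\psi\otimes\Omega$ and $\psi'\otimes\Omega$ by four such propagators and at most two matrices $S_i$. We may therefore replace every $\mathcal U_\theta$ by the identity. By \eqref{eq:phi}, the total error is at most
\[
C(\sqrt\eps+t)\,\lambda^2\int_0^{2t}r\varphi(r)\,dr\le C(\sqrt\eps+t)\,\lambda^2\ln\omega_c .
\]

For the bath \eqref{eq:ohmic}, $\Phi_{ii}(r)=\frac1{2\pi}(\omega_c^{-1}+ir)^{-2}+O(1)$. Hence
\[
\int_t^{2t}\!ds\int_0^t\!ds'\,\Phi_{ii}(s-s')=\frac1{2\pi}\big(\ln(1+2i\omega_ct)-2\ln(1+i\omega_ct)\big)+O(1)=-\frac{\ln(\omega_ct)}{2\pi}+O(1).
\]
We conclude that
\begin{equation}
\Lambda_{2t}-\Lambda_t^2=\frac{\lambda^2\ln(\omega_ct)}{2\pi}\sum_i[S_i,[S_i,\cdot]]+O\big(\lambda^2+(\sqrt\eps+t)\lambda^2\ln\omega_c\big).
\end{equation}

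Each double commutator is positive semidefinite for the Hilbert--Schmidt product, and at least one is nonzero. So their sum is nonzero. Choose $t$ and $\eps_1$ small, and then $\omega_1$ large. This gives $\|\Lambda_{2t}-\Lambda_t^2\|\ge3c\lambda^2\ln\omega_c$ for some $c>0$. For a semigroup of channels $\Theta_{2t}=\Theta_t^2$, and therefore $\|\Lambda_{2t}-\Lambda_t^2\|\le3\sup_r\|\Lambda_r-\Theta_r\|$. This proves Proposition~\ref{prop:lower}.\qed

\end{document}
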